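\documentclass[12pt]{article}
\usepackage{latexsym,amssymb,amsmath}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\V}{{\cal V}}
\newcommand{\E}{{\cal E}}
\newcommand{\cO}{{\cal O}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\ptl}{\partial}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Spec}{\mathrm{Spec}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\psp}{\vspace{0.3cm}}
\begin{document}

\begin{center}{\Large\bf Derivation-Simple Algebras and the Isotropy\\[2mm]
Groups of Simple Derivations}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}{\Large\bf Abstract}\end{center}

{\small We determine the algebraic groups that occur as the isotropy group of a simple derivation of a polynomial algebra in $n\geq 2$ variables over an algebraically closed field of characteristic 0. They are exactly the unipotent groups of dimension at most $n-2$. Hence Yan's conjecture, that every such isotropy group is conjugate to a group of translations, is false for all $n\geq 5$. Over the complex numbers, we also determine the actions that occur after variables are adjoined. They are exactly the locally trivial unipotent actions. In particular, the conjecture fails even for one-dimensional isotropy groups.}

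\section{Introduction}

Derivation-simple commutative algebras are a basic source of simple Lie algebras and of simple rings of differential operators. Su, Xu and Zhang [SXZ] classified them when the derivations span a finite-dimensional commutative locally-finite Lie algebra. Their idea is that local finiteness supplies distinguished elements and simplicity forces these to generate the unit ideal. Elements $t_j$ with $\ptl_i(t_j)=\delta_{i,j}$ then serve as polynomial variables.

Much less is known when a polynomial algebra is derivation-simple with respect to a single derivation. Such a derivation is called simple, and the automorphisms commuting with it form its isotropy group. Baltazar [B] proved that this group is trivial for simple Shamsuddin derivations in two variables. Mendes and Pan [MP] proved the same for all simple derivations in two variables, and Bertoncello and Levcovitz [BL] did so for simple Shamsuddin derivations in more variables. Nontrivial translations occur from three variables on, and Yan [Y] conjectured that the isotropy group of a simple derivation is always conjugate to a group of translations. The strongest general result that we know is due to Montagard, Pan and Rittatore [MPR]. They showed that, in $n\geq2$ variables, the identity component is a unipotent algebraic group of dimension at most $n-2$, and that this bound is attained. The recent paper [MMSS] records the conjecture and gives further families that support it.

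In this paper, we apply the idea of [SXZ] with its two hypotheses separated: simplicity comes from the given derivation, and local finiteness comes from the Lie algebra of its isotropy group. This yields the elements $t_j$ locally rather than globally, and it does not force the group to be commutative. We shall show that these conclusions cannot be strengthened. The smallest of our counterexamples to the conjecture is
$$D=\ptl_s+(y^2+s)\ptl_y+y\ptl_u+sy(\ptl_v+u\ptl_w).\eqno(1.1)$$
This derivation is simple, and its isotropy group is the noncommutative group of the maps
$$(s,y,u,v,w)\mapsto(s,\;y,\;u+\alpha,\;v+\beta,\;w+\alpha v+\gamma).\eqno(1.2)$$

We now fix the terminology. The field $\F$ is algebraically closed of characteristic 0, and all algebras are commutative with 1. A derivation $D$ of an algebra $\A$ is {\it simple} if $0$ and $\A$ are the only $D$-stable ideals. Its {\it isotropy group} is
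$$\Aut(D)=\{\varphi\in\Aut_{\F}\,\A\mid \varphi D=D\varphi\}.\eqno(1.3)$$
If $D$ is simple and $\A$ is a finitely generated domain, then
$$\{c\in\mathrm{Frac}\,\A\mid D(c)=0\}=\F.\eqno(1.4)$$
Indeed, the denominators of such a $c$ form a stable ideal, so $c\in\A$. If $\lambda$ is a value of $c$, then $c-\lambda$ generates a proper stable ideal, so $c=\lambda$. A closed set is {\it invariant} if its ideal is stable. In characteristic 0, the irreducible components of the zero set of a stable ideal are invariant.

A subgroup of $\Aut_{\F}\,\A$ is {\it algebraic} if it is a linear algebraic group acting rationally. The action of such a group $U$ is {\it locally trivial} if the unit ideal of $\A$ is generated by invariants $f\in\A^U$ for which
$$\A_f\cong\A^U_f\otimes\F[U]\eqno(1.5)$$
as $\A^U_f$-algebras with $U$-action. Here $U$ acts on $\F[U]$ by right translations. The schemes $\Spec\A^U_f$ then glue to a quasi-affine variety $Y$ with $\cO(Y)=\A^U$, and $\Spec\A\rightarrow Y$ is a principal $U$-bundle.

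In Section 2, we list the algebraic isotropy groups in $n$ variables. By [MPR], this is also the list of the identity components of arbitrary isotropy groups. In Section 3, we classify the actions up to adjoining variables. We do not settle the conjecture for $n=3,4$, and we do not decide whether a simple derivation of a polynomial algebra can have a disconnected isotropy group.

\section{Isotropy Groups}

This section determines the isomorphism classes of the algebraic isotropy groups. The derivations that realize them come first.

Two polynomials $a,b\in\F[s]$ of the same odd degree $e$ are called {\it distant} if $a\neq b$ and $\deg(a-b)\geq(e-1)/2$. For $r\geq1$ and pairwise distant $a_1,...,a_r$ of odd degree $e$, set
$$\B=\F[s,y_1,...,y_r],\qquad\delta=\ptl_s+\sum_{i=1}^r(y_i^2+a_i)\ptl_{y_i}.\eqno(2.1)$$
Let $U$ be a unipotent group of dimension $m\leq n-2$, and let $\xi_1,...,\xi_l$ generate the Lie algebra of the right-invariant derivations of $\F[U]$. Take $r=n-m-1$ and $a_i=is$. Then $\B\otimes\F[U]$ is a polynomial algebra in $n$ variables, and $U$ commutes with its derivation
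$$D=\delta+y_1\sum_{j=1}^ls^{j-1}\xi_j.\eqno(2.2)$$
The derivation (1.1) is the case of the Heisenberg group.
\psp

{\bf Theorem 2.1}. {\it Let $n\geq2$. A linear algebraic group occurs as an algebraic isotropy group of a simple derivation of $\F[x_1,...,x_n]$ if and only if it is unipotent of dimension at most $n-2$. The derivation (2.2) is simple and has isotropy group $U$. In particular, Yan's conjecture is false for every $n\geq5$.}
\psp

The proof rests on four lemmas, which are used again in Section 3. We refer to [PS] for Picard--Vessiot theory. For $a\in\F[s]$ and $s_0\in\F$, put $z=s-s_0$ and define $g_a=(g_{ij})\in SL_2(\F[[z]])$ by
$$\frac{dg_a}{dz}=\left(\begin{array}{cc}0&a\\-1&0\end{array}\right)g_a,\qquad g_a(0)=1.\eqno(2.3)$$
The solution of $y'=y^2+a$ with initial value $c$ is
$$(g_{11}c+g_{12})/(g_{21}c+g_{22}).\eqno(2.4)$$

{\bf Lemma 2.2}. {\it If $a_1,...,a_r$ are pairwise distant, then $(g_{a_1},...,g_{a_r})$ is a generic point of $SL_2^r$ over $\F(z)$, and $\delta$ is simple.}
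\psp

{\it Proof}. For a polynomial $a$ of odd degree, the differential Galois group of (2.3) over $\F(s)$ is $SL_2$ (cf.\ [K2]). If the joint group of the equations for $a_i$ and $a_j$ were smaller than $SL_2^2$, then their symmetric squares would be isomorphic by Goursat's lemma. The exponential parts of the symmetric square at infinity are $0$ and the terms of positive degree of $\pm2\int\sqrt{-a}\,ds$. These differ for $a_i$ and $a_j$, because both $\sqrt{a_i}\pm\sqrt{a_j}$ have degree at least $\deg(a_i-a_j)-e/2\geq-1/2$. A Lie subalgebra of $sl_2^r$ that maps onto every pair of factors is the whole algebra. So the joint group of all the equations is $SL_2^r$, which is the first assertion.

A proper $\delta$-stable ideal vanishes at some point, and hence on the formal trajectory through that point. By (2.4), the coordinates of this trajectory are algebraically independent. Thus the ideal is zero. $\Box$
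\psp

{\bf Lemma 2.3}. {\it Let $D$ be a simple derivation of a polynomial algebra $\A\supset\B$ that extends $\delta$. Then $\Aut(D)$ fixes $\B$ pointwise.}
\psp

{\it Proof}. Let $\varphi\in\Aut(D)$. By (1.4), $\varphi(s)=s+c$ with $c\in\F$. The element $\varphi^j(y_1)$ solves $D(y)=y^2+a_1(s+jc)$. If $c\neq0$, the polynomials $a_1(s+jc)$ are pairwise distant. By the simplicity in Lemma 2.2, the infinitely many elements $\varphi^j(y_1)$ would be algebraically independent. So $c=0$.

Now $q=\varphi(y_i)-y_i$ satisfies $D(q)=(q+2y_i)q$. If $q\neq0$, then $q$ is invertible by simplicity, and so $q\in\F$. This gives $q+2y_i=0$, which is absurd. $\Box$
\psp

For a unipotent group $U$ acting on $\A$, choose a basis $E_1,...,E_m$ of its Lie algebra $\mathfrak u$ such that $[\mathfrak u,E_i]\subset\sum_{j<i}\F E_j$. The $E_i$ are locally nilpotent derivations of $\A$. Write
$$\A_i=\ker E_1\cap\cdots\cap\ker E_i,\qquad\A_0=\A,\quad\A_m=\A^U.\eqno(2.5)$$
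Recall that if $E$ is a locally nilpotent derivation and $E(q)=1$, then the algebra is the polynomial algebra $(\ker E)[q]$. Such a $q$ is called a {\it slice}. The next lemma adapts the proof of [SXZ, Theorem 2.1]. Its unipotency assertion is contained in [MPR].
\psp

{\bf Lemma 2.4}. {\it Let $D$ be a simple derivation of a polynomial algebra $\A$. Every algebraic subgroup $U$ of $\Aut(D)$ is unipotent, and its action is locally trivial.}
\psp

{\it Proof}. For $1\neq\varphi\in\Aut(D)$, the elements $\varphi(f)-f$ generate a nonzero stable ideal. So $\varphi$ has no fixed point. An automorphism of prime order of an affine space has a fixed point [Sr, Theorem 1.2]. Hence $U$ is torsion-free, and therefore unipotent.

Consider the $D$-stable ideals
$$I_i=E_i(\A_{i-1})\cap\A^U\eqno(2.6)$$
of $\A^U$. Suppose that $I_1,...,I_{i-1}$ are nonzero, and let $f$ be a product of one nonzero element from each of them. For $j<i$, there is $q_j\in(\A_{j-1})_f$ with $E_j(q_j)=1$. Therefore
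$$\A_f=(\A_{i-1})_f[q_1,...,q_{i-1}].\eqno(2.7)$$
The matrix $(E_j(q_{j'}))$ is unitriangular, so $E_1,...,E_{i-1}$ form an $\A_f$-basis of the derivations that vanish on $\A_{i-1}$. If $E_i$ were such a derivation, its coefficients would be killed by $D$, since $D$ commutes with $\mathfrak u$. They would lie in $\F$ by (1.4), which is impossible. Thus $E_i(\A_{i-1})$ is a nonzero $U$-module. It contains a nonzero invariant, and so $I_i\neq0$.

By simplicity, $I_1\cdots I_m$ generates the unit ideal of $\A$. Let $f$ be a product of one nonzero element from each $I_i$, with slices $q_1,...,q_m$ as above. The flows of $E_m,...,E_1$, applied in this order, bring $q_m,...,q_1$ to zero in a unique way. So $\{q_1=\cdots=q_m=0\}$ is a cross-section of the action on $\Spec\A_f$, which gives (1.5). $\Box$
\psp

The arguments for the last lemma go back to Kovacic [K1] and Shamsuddin [Sh].
\psp

{\bf Lemma 2.5}. {\it Let a unipotent group $U$ act locally trivially on a polynomial algebra $\A$ and commute with a derivation $D$. Assume that $\ker D=\F$ and that every nonzero $D$-stable ideal of $\A^U$ generates the unit ideal of $\A$. Then $D$ is simple, and every element of $\Aut(D)$ that fixes $\A^U$ pointwise belongs to $U$.}
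\psp

{\it Proof}. Put $K=\mathrm{Frac}\,\A^U$, so that $K\A=K\otimes\F[U]$. If $c\in K\A$ and $D(c)=0$, then $\{b\in\A^U\mid bc\in\A\}$ is a nonzero stable ideal. Hence $c\in\A$, and so $c\in\F$.

We have $K\A_{i-1}=K\A_i[q_i]$ with $E_i(q_i)=1$, and $D(q_i)\in K\A_i$. Suppose that $D$ is simple on $K\A_i$, as it is for $i=m$. In a nonzero proper stable ideal of $K\A_{i-1}$, consider the elements of the least degree $d\geq1$ in $q_i$. Their leading coefficients, with 0, form a stable ideal of $K\A_i$. So one of these elements is monic, say $q_i^d+bq_i^{d-1}+\cdots$. Its derivative has smaller degree and thus vanishes. Then $D(dq_i+b)=0$, a contradiction. By induction, $D$ is simple on $K\A$. Hence every nonzero stable ideal of $\A$ meets $\A^U$ nontrivially, and so it equals $\A$.

Embed $U$ in a general linear group, and let $x$ be the matrix of the coordinate functions. An element $u\in U$ sends $x$ to $xu$, so $D(x)x^{-1}$ has entries in $K$. If $\varphi\in\Aut(D)$ fixes $K$, then $D(x^{-1}\varphi(x))=0$. Thus $\varphi(x)=xu$ for some $u\in U$. $\Box$
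\psp

{\it Proof of Theorem 2.1}. Let $D$ be as in (2.2), and put $\xi=\sum_js^{j-1}\xi_j$. Suppose $D(f)=0$ with $f\neq0$. Let $f_dy_i^d$ be the leading term of $f$ in $y_i$. The coefficient of $y_i^{d+1}$ in $D(f)$ is $df_d$ if $i>1$, and $(d+\xi)(f_d)$ if $i=1$. Since $\xi$ is locally nilpotent, $d=0$ in both cases. So $f$ involves no $y_i$. Then $\ptl_s(f)=\xi(f)=0$, whence $\xi_j(f)=0$ for all $j$ and $f\in\F$. Lemmas 2.2, 2.5 and 2.3 now show that $D$ is simple and $\Aut(D)=U$. For $n\geq5$, we may take $U$ to be the Heisenberg group, which is not commutative.

Conversely, let $U$ be an algebraic isotropy group of a simple derivation $D$ of $\A=\F[x_1,...,x_n]$. It is unipotent by Lemma 2.4. The bound of [MPR] can be recovered as follows. If $\dim U\geq n-1$, the quotient $Y$ is a point or a smooth affine curve dominated by an affine space. So $\A^U$ is $\F$ or $\F[s]$. Unipotent principal bundles over affine varieties are trivial, and thus $\A=\A^U\otimes\F[U]$. Every homomorphism $\lambda:U\rightarrow(\F,+)$, viewed as an element of $\A$, has $D(\lambda)\in\A^U$.

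If $\A^U=\F$, there are two independent such $\lambda$, and a nonzero combination of them is killed by $D$. If $\A^U=\F[s]$, then $D(s)$ generates a nonzero stable ideal, and so it is a nonzero scalar. Hence $D(\lambda-b)=0$ for some $\lambda\neq0$ and $b\in\F[s]$. Both cases contradict (1.4). $\Box$

\section{Actions of the Isotropy Groups}

This section determines the possible actions. We assume that $\F$ has infinite transcendence degree over $\mathbb Q$, as $\mathbb C$ does. An element of a vector space is called {\it generic} over a field of definition if its coordinates are algebraically independent over that field. The use of generic twisted vector fields below is suggested by the work of Coutinho and Pereira [CP].

Let a unipotent group $U$ act locally trivially on $\A=\F[x_1,...,x_n]$, with smooth quasi-affine quotient $Y$. After adjoining a variable, we may assume $\dim Y\geq1$. Take the projective closure of $Y$ in an affine embedding. By Hironaka's theorem [H], blowing up outside $Y$ gives a smooth projective variety $\bar Y$ in which $\Delta=\bar Y\setminus Y$ is a simple normal crossing divisor. A large multiple of the hyperplane at infinity, minus a suitable exceptional divisor, is ample and supported on $\Delta$. Passing to a multiple, we get a very ample divisor $H$, supported on $\Delta$ but not necessarily effective, such that
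$$W=H^0(\bar Y,\cO(H))\subset\A^U,\qquad W^d=H^0(\bar Y,\cO(dH))\quad\mbox{for }d\geq1.\eqno(3.1)$$
Let $w=(w_0,...,w_M)$ be a basis of $W$, and put $R=\F[W]\subset\A^U$. Then $Y$ is open in $\Spec R\subset\mathbb A^{M+1}$.

Let $\Delta_i$ be the components of $\Delta$ that have positive multiplicity $\mu_i$ in $H$, and let $C_i\subset\mathbb A^{M+1}$ be the cone over $\Delta_i\subset\bar Y\subset\mathbb P^M$. The functions $w_j$ are regular outside $\bigcup\Delta_i$. Hence
$$\mbox{the cone over the points at infinity of }\Spec R\mbox{ lies in }\textstyle\bigcup_iC_i.\eqno(3.2)$$

The $U$-invariant vector fields on $\Spec\A$ form a locally free sheaf ${\cal F}_0$ on $Y$, which maps onto the tangent sheaf $T_Y$. Let $T$ be the sheaf of the vector fields on $\bar Y$ tangent to $\Delta$. The inclusion $\iota:Y\rightarrow\bar Y$ is affine, so $\iota_*{\cal F}_0\rightarrow\iota_*T_Y$ is onto. Thus some coherent subsheaf ${\cal F}\subset\iota_*{\cal F}_0$ extends ${\cal F}_0$ and has image $T$. By Serre's theorems, we can choose $N\geq\dim Y$ such that ${\cal F}((N-1)H)$ is generated by global sections and the maps
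$$\V=H^0(\bar Y,{\cal F}(NH))\longrightarrow H^0(\Delta_i,T(NH)|_{\Delta_i})\eqno(3.3)$$
are surjective. The elements of $\V$ are $U$-invariant derivations of $\A$, and they span every tangent space of $\Spec\A$.

Since $T$ preserves $\cO(H)$, each $\xi\in\V$ satisfies
$$\xi(w_j)=P_j^{\xi}(w)\quad\mbox{with }P_j^{\xi}\mbox{ homogeneous of degree }N+1.\eqno(3.4)$$
So $\xi$ preserves $R$. It also acts as a derivation of degree $N$ on $\bigoplus_dW^d$ and preserves the ideal of $\Delta_i$. Thus $P^\xi$ defines a homogeneous vector field on $C_i$, which we again call $\xi$.

If $x$ is a local equation of $\Delta_i$, then $x\ptl_x$ is a well-defined global section of $T|_{\Delta_i}$. For $g\in W^N$, a preimage of $g\,x\ptl_x$ under (3.3) acts on $C_i$ as $-\mu_ig\varepsilon$, where $\varepsilon$ is the grading operator. Therefore
$$\mbox{the image of }\V\mbox{ on }C_i\mbox{ contains }\cO(C_i)_N\,\varepsilon.\eqno(3.5)$$

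All these objects are defined over an algebraically closed subfield $k_0$ of finite transcendence degree. Let $r=\dim\V$. Choose $\xi_0,...,\xi_r\in\V$, polynomials $a_1,...,a_r$ of degree $2(\dim Y+r)+1$, and $t\in\F$, jointly generic over $k_0$. Then $\xi_1,...,\xi_r$ form a basis of $\V$, and the $a_i$ are pairwise distant. With $\B$ and $\delta$ as in (2.1), define
$$D=\delta+\xi_0+t\sum_{i=1}^ry_i\xi_i\qquad\mbox{on }\A\otimes\B.\eqno(3.6)$$

{\bf Theorem 3.1}. {\it Let $U$ be an algebraic group of automorphisms of $\A=\F[x_1,...,x_n]$, acting trivially on any additional variables. Then $U$ is the isotropy group of a simple derivation of $\F[x_1,...,x_{n+l}]$ for some $l\geq0$ if and only if $U$ is unipotent and its action on $\A$ is locally trivial. In that case, (3.6) is such a derivation.}
\psp

We shall study the invariant subvarieties of $D$ by letting $t$ tend to zero. The first lemma prevents them from escaping to infinity, and the second describes their limits.
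\psp

{\bf Lemma 3.2}. {\it Let $k\supset k_0$ be algebraically closed, and let $\xi$ be a $k$-point of $\V$ that is generic over $k_0$. Every nonempty closed $\xi$-invariant subset of $C_i$, defined over $k$, contains the origin. In particular, $\xi$ has no other zero on $C_i$.}
\psp

{\it Proof}. By (3.5), we can write $\xi=\eta+g\varepsilon$ on $C_i$, where $\eta$ lies in a complement of $\cO(C_i)_N\varepsilon$ defined over $k_0$, and $g\in\cO(C_i)_N$ is generic over $k_0(\eta)$. On each stratum of $\Delta$, the space $\V$ generates the twisted tangent bundle of that stratum. A generic section thus has finitely many zeros there. So $\eta$ is tangent to only finitely many lines of $C_i$ through the origin, and these lines are algebraic over $k_0(\eta)$.

Suppose that an invariant closed set contains a point $p$ but not the origin. We may assume that its ideal is the prime ideal
$$I=\{f\in\cO(C_i)\mid \xi^j(f)(p)=0\mbox{ for all }j\geq0\}.\eqno(3.7)$$
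Let $C$ be the irreducible cone defined by the homogeneous elements of $I$. A homogeneous ideal is $\xi$-stable if and only if it is $\eta$-stable. Hence, for homogeneous $f$,
$$f|_C=0\;\Longleftrightarrow\;\eta^j(f)(p)=0\mbox{ for all }j\geq0.\eqno(3.8)$$
So $C$ is defined over the algebraic closure $k_1$ of $k_0(\eta,[p])$, where $[p]\in\Delta_i$.

Inverting the nonzero homogeneous elements of $\cO(C)$ gives a Laurent polynomial algebra $L[X^{\pm1}]$ over a field $L$, with $\deg X=1$. Since $0\in C$, the ideal $I$ generates a nonzero proper ideal there. Write its generator as $Q=1+\cdots+cX^d$, with $d\geq1$ and $c\neq0$. The element $\xi(Q)$ is a multiple of $Q$ whose terms have degrees between $N+1$ and $N+d$. So it is zero, and $h=cX^d$ satisfies
$$\eta(h)=-d\,g\,h.\eqno(3.9)$$

Derivations of an affine domain of characteristic 0 extend to its normalization [Se]. Let $\Gamma$ be a prime divisor of the normalization of $C$ along which $h$ has a zero or a pole. It is a cone, and it is $\eta$-invariant by (3.9). So, for some degree $d'$, the linear map
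$$f\mapsto(\eta^j(f)(q))_{j\geq0}\qquad\mbox{on }\cO(C)_{d'}$$
fails to be injective at every point $q$ of the image of $\Gamma$. The points $q$ with this property form a closed subset of $C$ defined over $k_1$, which misses $p$ by (3.8). The divisor $\Gamma$ is a component of its preimage, and so it is defined over $k_1$.

Consequently, for $\sigma\in\Aut(k/k_1)$, the function $\sigma(h)/h$ is a unit of degree 0, that is, a scalar. By (3.9), $g|_C$ is defined over $k_1$. This imposes $\dim\cO(C)_N$ independent affine linear conditions over $k_1$ on $g$. Hence
$$\dim\cO(C)_N\leq\mathrm{trdeg}\,(k_1/k_0(\eta)).\eqno(3.10)$$
If $\dim C\geq2$, the left side is at least $N+1$ and the right side is less than $\dim Y$. If $C$ is a line, then $\eta$ is tangent to it, and (3.10) reads $1\leq0$. Both cases are impossible. $\Box$
\psp

{\bf Lemma 3.3}. {\it Let $k'\subset k$ be algebraically closed fields. Let $S$ be a finitely generated $k$-algebra with a derivation $D_0$ and an element $s$ such that $D_0(s)=1$, all defined over $k'$. Let $a\in k[s]$ be a polynomial of degree $2\dim S+1$ that is generic over $k'$. Then every ideal $I$ of $S[y]$ stable under $D_1=D_0+(y^2+a)\ptl_y$ has the form $J[y]$ for an ideal $J$ of $S$.}
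\psp

{\it Proof}. Fix a maximal ideal $\m$ of $S$ and an integer $l\geq1$. Let $s-s_0\in\m$, and put $\bar S=S/(\m^l+(s-s_0)S)$. Consider the Taylor homomorphism
$$\tau:S[y]\rightarrow\bar S[y][[z]],\qquad\tau(f)=\sum_{j\geq0}\overline{D_1^j(f)}\,z^j/j!.\eqno(3.11)$$
The coordinates of the elements of $\tau(S)$, in a basis of $\bar S$, generate over $k$ a finitely generated differential field $\E$ with $k(z)\subset\E\subset k((z))$. The ideal $\m$ is defined over an algebraically closed field $k_1$ with $\mathrm{trdeg}\,(k_1/k')\leq\dim S$. The group $\Aut(k/k_1)$ acts on the coefficients of series and preserves $\E$.

We claim that $g_a$ is a generic point of $SL_2$ over $\E$. Its Galois group over $\E$ equals its Galois group over $\E\cap k(z)(g_a)$. If the claim fails, this intersection is larger than $k(z)$. It is then transcendental over $k(z)$, because $SL_2$ is connected. The same holds for all conjugates of $a$ over $k_1$. One of the $\dim S+2$ highest coefficients of $a$ is transcendental over $k_1$, so infinitely many conjugates are pairwise distant. By Lemma 2.2, $\E$ would have infinite transcendence degree. This proves the claim.

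Let $f=\sum_{j=0}^df_jy^j\in I$, and let $\bar I$ be the image of $I$ in $\bar S[y]$. All coefficients of $\tau(f)$ lie in $\bar I$. By (2.4),
$$\sum_{j=0}^d\tau(f_j)(g_{11}y+g_{12})^j(g_{21}y+g_{22})^{d-j}\in\bar I\otimes k((z)).\eqno(3.12)$$
This is a system of polynomial equations over $\E$ for the matrix $(g_{ij})$. By the claim, it holds for every matrix in $SL_2(k)$. This group acts irreducibly on the polynomials of degree at most $d$, so its operators span all the endomorphisms. It follows that $\tau(f_j)\in\bar I\otimes k((z))$, and hence $\bar f_j\in\bar I$.

Let $J$ be the ideal generated by the coefficients of the elements of $I$. The coefficients of $D_1(f)$ show that $J$ is $D_0$-stable. Let $\cO$ be the localization of $S[y]/I$ at a maximal ideal, let $\m$ be the maximal ideal of $S$ below it, and write $z=s-s_0$. Since $l$ was arbitrary, Krull's theorem gives $J\cO\subset z\cO$. Suppose $J\cO\subset z^j\cO$ and $z^jb\in J\cO$. Applying $D_1$ gives $z^{j-1}b\in z^j\cO$, so $z^jb\in z^{j+1}\cO$. Thus $J\cO\subset\bigcap_jz^j\cO=0$, and $I=J[y]$. $\Box$
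\psp

{\it Proof of Theorem 3.1}. The conditions are necessary by Lemma 2.4, since local triviality is preserved when the additional variables are set equal to zero. For the converse, take $D$ as in (3.6). Choose an algebraically closed subfield $k\supset k_0$, over which the $\xi_i$ and $a_i$ are defined, such that $t$ is transcendental over $k$ and $\F$ is algebraic over $k(t)$.

We first prove that
$$Y\times\Spec\B\mbox{ has no proper nonempty closed }D\mbox{-invariant subset}.\eqno(3.13)$$
Otherwise, by taking the union of the Galois conjugates, we find such a subset defined over $k(t)$. We may take it irreducible over $k(t)$. Let $\p$ be its ideal in
$${\cal R}=R_k[s,y_1,...,y_r,t],\eqno(3.14)$$
where $R_k$ is the $k$-form of $R$. This is a nonzero $D$-stable prime ideal, and $\p\cap k[s,y_1,...,y_r,t]=0$ by Lemma 2.2. Put $K=k(s,y_1,...,y_r)$. Then $\p$ defines a closed subvariety $Z$ of $\Spec R$ over $K(t)$, and $Z$ meets $Y$.

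We claim that
$$\p+t{\cal R}\neq{\cal R}.\eqno(3.15)$$
Extend the $t$-adic valuation $v$ to the algebraic closure of $K(t)$. If (3.15) fails, then $\min_jv(q_j)<0$ for every point $q$ of $Z$. On each coordinate torus, the vectors $(v(q_j))$ are the rational points of a finite union of closed rational polyhedra [MS, Theorems 3.2.3 and 3.3.5]. So $\min_jv(q_j)$ attains a maximum $-b<0$ on $Z$.

Adjoin a suitable root of $t$ and use the coordinates $t^bw_j$. The special fibre $Z_0$ of the flat closure of $Z$ consists of the reductions of the integral points. It is nonempty and misses the origin, by the choice of $b$. It lies in $\bigcup C_i$ by (3.2). By (3.4), in the new coordinates we have
$$t^{bN}D=P^{\xi_0}+t\sum_{i=1}^ry_iP^{\xi_i}+t^{bN}\delta.\eqno(3.16)$$
This derivation preserves the ideal of the flat closure and reduces to $P^{\xi_0}$. So every component of $Z_0$ is $\xi_0$-invariant. This contradicts Lemma 3.2 over the algebraic closure of $K$, and (3.15) follows.

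Next, fix $i\geq1$ and write $y=y_i$, $a=a_i$ and $\xi=\xi_i$. We claim that $\xi(\p)\subset\p$. Let $S$ be the algebra generated over $R_k$ by $s$ and the $y_j$ with $j\neq i$. By Lemma 3.3, the image of $\p$ in ${\cal R}/t{\cal R}=S[y]$ has the form $J[y]$. Put $\cO={\cal R}/\p$. Since $t\notin\p$, we have $\p/t\p\cong J[y]$. Hence
$$\Hom_{\cal R}(\p,\cO/t\cO)={\cal N}[y],\qquad{\cal N}=\Hom_S(J,S/J).\eqno(3.17)$$
The derivation $D$ acts on this module by commutators. The action has the form $\nabla+(y^2+a)\ptl_y$, where $\nabla$ is an operator on ${\cal N}$.

The derivations $\ptl_y$ and $t\xi$ induce ${\cal R}$-linear maps $\p\rightarrow t\cO$. Suppose that the second map is nonzero. By (3.15) and Krull's theorem, there is a largest $j\geq1$ such that both maps take values in $t^j\cO$. Divide them by $t^j$ and reduce modulo $t$. We obtain elements $\nu$ and $\rho$ of ${\cal N}[y]$, respectively, which are not both zero. The relation $[D,\ptl_y]=-2y\ptl_y-t\xi$ gives
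$$(\nabla+(y^2+a)\ptl_y+2y)\,\nu=-\rho.\eqno(3.18)$$
For $f\in\p$, write $\ptl_y(f)=f_1+t^jh_1$ and $\xi(f)=f_2+t^{j-1}h_2$ with $f_1,f_2\in\p$. Since $\xi$ commutes with $\ptl_y$,
$$\xi(f_1)\equiv t^{j-1}\ptl_y(h_2)\pmod{\p+t^j{\cal R}}.\eqno(3.19)$$
This says that $\rho$ commutes with $\ptl_y$, that is, $\rho\in{\cal N}$. If $\nu$ had a leading term $\nu_dy^d\neq0$, the left side of (3.18) would have the leading term $(d+2)\nu_dy^{d+1}$. So $\nu=0$, and then $\rho=0$. This contradiction proves the claim.

Thus $Z$ is invariant under $\xi_1,...,\xi_r$. These fields span the tangent spaces of $Y$, and $Z$ meets $Y$. Hence $Z\supset Y$ and $\p=0$. This proves (3.13).

Now suppose $D(f)=0$ with $0\neq f\in\A\otimes\B$. The kernel of $D$ is defined over $k(t)$, so we may assume that $f$ is defined over $k[t]$. If $f_dy_i^d$ is its leading term in $y_i$, then $(d+t\xi_i)(f_d)=0$. The lowest power of $t$ shows that $d=0$. So $f\in\A[s]$, and $\xi_i(f)=0$ for all $i\geq1$. Hence $f\in\F[s]$, and finally $f\in\F$. By (3.13) and Lemma 2.5, $D$ is simple.

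It remains to compute the isotropy group, which contains $U$. Let $\varphi\in\Aut(D)$. It fixes $\B$ by Lemma 2.3. Fix $i\geq1$, let $d$ be the largest degree in $y_i$ of the elements $\varphi(w_j)$, and suppose $d>0$. By (3.2), their coefficients of $y_i^d$ form a nonzero point $p$ of one of the cones, over an extension field of $\F$. By (3.4), the coefficient of $y_i^{(N+1)d+1}$ in $\varphi(D(w_j))$ is $tP_j^{\xi_i}(p)$. This is nonzero for some $j$ by Lemma 3.2. But $D(\varphi(w_j))$ has degree at most $d+1$ in $y_i$, a contradiction. Therefore $\varphi(R)\subset\A[s]$.

Comparing the coefficients of the $y_i$ in $\varphi D=D\varphi$, we get
$$\varphi(\xi(f))=\xi(\varphi(f))\qquad\mbox{for }\xi\in\V,\;f\in R.\eqno(3.20)$$
Choose $\theta\in H^0(\bar Y,{\cal F}((N-1)H))$ and $f\in R$ with $\theta(f)\neq0$. Applying (3.20) to $\xi=w_j\theta$ and taking ratios gives $\varphi(w_j/w_0)=w_j/w_0$. These ratios generate the function field of $Y$. So $\varphi$ fixes $(\A\otimes\B)^U$, and $\varphi\in U$ by Lemma 2.5. $\Box$
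\psp

{\bf Corollary 3.4}. {\it Some simple derivation of a polynomial algebra over $\F$ has an isotropy group that is isomorphic to the algebraic group $(\F,+)$ and is not conjugate to a group of translations.}
\psp

{\it Proof}. We use Winkelmann's locally nilpotent derivation [W]
$$E=x_1\ptl_{x_3}+x_2\ptl_{x_4}+(1+x_1x_4-x_2x_3)\ptl_{x_5}.\eqno(3.21)$$
Its three coefficients lie in the kernel and in the image of $E$, and they generate the unit ideal. So the action is locally trivial. By Theorem 3.1, $\exp(\F E)$ is the isotropy group of a simple derivation in more variables.

If this group were conjugate to a group of translations, then $E$ would have a slice. Restrict the slice to the invariant subvariety
$$x_2x_3-x_1x_4=1,\qquad x_j=0\quad\mbox{for }j\geq5.\eqno(3.22)$$
This subvariety is $SL_2$, and its quotient by the action is $\mathbb A^2\setminus\{0\}$. The zero set of the slice would be an affine variety isomorphic to this quotient, which is impossible. $\Box$

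\vspace{0.8cm}

\noindent{\Large\bf References}

\begin{description}

\item[{[B]}] R. Baltazar, On simple Shamsuddin derivations in two variables, {\it An. Acad. Brasil. Ci\^enc.} {\bf 88} (2016), 2031-2038.

\item[{[BL]}] L. N. Bertoncello and D. Levcovitz, On the isotropy group of a simple derivation, {\it J. Pure Appl. Algebra} {\bf 224} (2020), 33-41.

\item[{[CP]}] S. C. Coutinho and J. V. Pereira, On the density of algebraic foliations without algebraic invariant sets, {\it J. Reine Angew. Math.} {\bf 594} (2006), 117-135.

\item[{[H]}] H. Hironaka, Resolution of singularities of an algebraic variety over a field of characteristic zero I, II, {\it Ann. of Math.} {\bf 79} (1964), 109-326.

\item[{[K1]}] J. Kovacic, The inverse problem in the Galois theory of differential fields, {\it Ann. of Math.} {\bf 89} (1969), 583-608.

\item[{[K2]}] J. Kovacic, An algorithm for solving second order linear homogeneous differential equations, {\it J. Symbolic Comput.} {\bf 2} (1986), 3-43.

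\item[{[MS]}] D. Maclagan and B. Sturmfels, {\it Introduction to Tropical Geometry}, Amer. Math. Soc., 2015.

\item[{[MP]}] L. G. Mendes and I. Pan, On plane polynomial automorphisms commuting with simple derivations, {\it J. Pure Appl. Algebra} {\bf 221} (2017), 875-882.

\item[{[MMSS]}] S. C. Mishra, D. Mondal, P. Shukla and S. Singh, Some results on the isotropy groups of non-invertible simple derivations, arXiv:2611.29528.

\item[{[MPR]}] P.-L. Montagard, I. Pan and A. Rittatore, On polynomial automorphisms commuting with a simple derivation, arXiv preprint, 2024.

\item[{[PS]}] M. van der Put and M. F. Singer, {\it Galois Theory of Linear Differential Equations}, Springer, 2003.

\item[{[Se]}] A. Seidenberg, Derivations and integral closure, {\it Pacific J. Math.} {\bf 16} (1966), 167-173.

\item[{[Sr]}] J.-P. Serre, How to use finite fields for problems concerning infinite fields, {\it Contemp. Math.} {\bf 487} (2009), 183-193.

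\item[{[Sh]}] A. Shamsuddin, {\it Automorphisms and Skew Polynomial Rings}, Ph.D. thesis, University of Leeds, 1977.

\item[{[SXZ]}] Y. Su, X. Xu and H. Zhang, Derivation-simple algebras and the structures of Lie algebras of Witt type, {\it J. Algebra} {\bf 233} (2000), 642-662.

\item[{[W]}] J. Winkelmann, On free holomorphic $\mathbb C$-actions on $\mathbb C^n$ and homogeneous Stein manifolds, {\it Math. Ann.} {\bf 286} (1990), 593-612.

\item[{[Y]}] D. Yan, On simple derivations and the group of polynomial automorphisms commuting with certain derivations, arXiv preprint, 2018.

\end{description}
\end{document}
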